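\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Disjoint cycles of prescribed lengths in tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for $d$ sufficiently large, every tournament with minimum out-degree at least $d$ contains disjoint cycles of lengths $n_1,\ldots,n_t$ whenever each $n_i\geq3$ and $n_1+\cdots+n_t\leq2d+1$. Regular tournaments show that this is best possible. In particular, the least minimum out-degree that forces $k$ disjoint $q$-cycles in a tournament is exactly $\lfloor qk/2\rfloor$ whenever $qk$ is large. This replaces the bound $(q-1)k-1$ in Lichiardopol's conjecture by the optimal one, answers a question of Ma, West and Yan, and removes the error term from a theorem of Bang-Jensen, Bessy and Thomass\'e.
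\end{abstract}

\section{Introduction}

A classical theorem of Corr\'adi and Hajnal \cite{CH} says that a graph with at least $3k$ vertices and minimum degree at least $2k$ has $k$ disjoint cycles. For digraphs, Bermond and Thomassen \cite{BT} conjectured that minimum out-degree $2k-1$ forces $k$ disjoint directed cycles; see \cite{BWW} for recent progress. Bang-Jensen, Bessy and Thomass\'e proved this conjecture for tournaments. They also showed that a smaller degree is enough there when $k$ is large.

\begin{theorem}[Bang-Jensen et al. \cite{BBT}]\label{BBT}
For every $\eps>0$ and all sufficiently large $k$, every tournament with minimum out-degree at least $(3/2+\eps)k$ contains $k$ disjoint $3$-cycles.
\end{theorem}

In tournaments one can also prescribe the length. Let $f(k,q)$ be the least $d$ such that every tournament with minimum out-degree at least $d$ has $k$ disjoint $q$-cycles. Lichiardopol \cite{Lich} conjectured the following bound, and Ma, West and Yan completed its proof.

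\begin{theorem}[Ma et al. \cite{MWY}]
For all $q\geq3$ and $k\geq1$ we have $f(k,q)\leq(q-1)k-1$.
\end{theorem}

Ma, West and Yan pointed out the gap between this and the trivial lower bound of about $qk/2$. They asked whether $f(k,q)\leq(1-\eps)qk$ for some constant $\eps>0$ and all large $q$.

Sharp results are known when the tournament is nearly regular. Keevash and Sudakov \cite{KS} found cycles of prescribed lengths covering all but a bounded number of vertices. Li and Molla \cite{LM} proved the conjecture of Cuckler and Yuster on $3$-cycle-factors in large regular tournaments, and Wang, Yan and Zhang \cite{WYZ} extended this to arbitrary cycle lengths. These theorems need every in-degree and every out-degree to be close to half of the order. Our main result makes no assumption on the in-degrees or on the order.

\begin{theorem}\label{main}
There is $d_0$ such that the following holds for every integer $d\geq d_0$. If $T$ is a tournament with $\delta^+(T)\geq d$ and $n_1,\ldots,n_t\geq3$ are integers with $\sum_i n_i\leq2d+1$, then $T$ contains disjoint cycles of lengths $n_1,\ldots,n_t$.
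\end{theorem}

The results of \cite{LM,WYZ} on regular tournaments are the case $|V(T)|=2d+1$. Theorem \ref{main} determines the threshold for every choice of lengths with a large sum.

\begin{theorem}\label{threshold}
There is $N_0$ such that for all integers $n_1,\ldots,n_t\geq3$ with sum $N\geq N_0$, the least minimum out-degree that forces disjoint cycles of lengths $n_1,\ldots,n_t$ in a tournament is $\lfloor N/2\rfloor$.
\end{theorem}

\begin{corollary}\label{cor}
If $q\geq3$ and $qk\geq N_0$, then $f(k,q)=\lfloor qk/2\rfloor$.
\end{corollary}

So the question of Ma, West and Yan has a positive answer with $\eps=1/2$, and the exact form of Theorem \ref{BBT} is $f(k,3)=\lfloor3k/2\rfloor$. The asymptotic value of $f(k,q)$ for fixed $q\geq4$ may already be in the literature, and we claim no novelty for it. (We recall work of Wang, Qi and Yan in this direction, but could not check its statement.) We know of no earlier exact result for large $k$.

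Section 2 derives Theorem \ref{threshold} and gives two examples. Section 3 contains notation, an outline and the lemmas. Theorem \ref{main} is proved in Section 4.

\section{Proof of Theorem \ref{threshold}}

Let $N_0=2d_0+1$ and $d=\lfloor N/2\rfloor$. Then $d\geq d_0$ and $N\leq2d+1$, so minimum out-degree $d$ suffices by Theorem \ref{main}. A regular tournament with out-degree $d-1$ has only $2d-1<N$ vertices, so $d-1$ does not suffice. \hfill$\Box$

\smallskip
The lengths $3,4,\ldots,k+2$ also show that, for large $k$, the threshold for $k$ disjoint cycles of distinct lengths in tournaments is $\lfloor k(k+5)/4\rfloor$. Bensmail et al. \cite{BHLLL} gave the upper bound $(k^2+4k-3)/2$.

\smallskip
\emph{Remark.} Some lower bound on $d$ is needed in Theorem \ref{main}, since the Paley tournament on $7$ vertices has no disjoint cycles of lengths $3$ and $4$ \cite{Reid}. We do not compute $d_0$.

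Regular tournaments are not the only extremal examples. For $0\leq u\leq d/2$, take a regular tournament $B$ of order $2(d-u)+1$, a tournament $U$ of order $u$ and a transitive tournament $W$ of order at least $d$. Direct all arcs from $B$ to $U$, from $U$ to $W$ and from $W$ to $B$. The minimum out-degree is $d$. Give the vertices of $B$, $U$ and $W$ the weights $1$, $2$ and $0$ respectively. Every $3$-cycle has weight at least $3$ and the total weight is $2d+1$, so disjoint $3$-cycles cover at most $2d+1$ vertices.

\section{Preparation for Theorem \ref{main}}

\subsection{Terminology and notation}

Paths and cycles are directed, and a \emph{triangle} is a $3$-cycle. Let $T$ be a tournament with vertex set $V$. We write $x\to y$ if $xy$ is an arc, and $X\to Y$ if $x\to y$ for all $x\in X$ and $y\in Y$. We put $d^{\pm}(v,X)=|N^{\pm}(v)\cap X|$, and $e(X,Y)$ is the number of arcs from $X$ to $Y$. The least of all in-degrees and out-degrees is $\delta^0(T)$. We call $T$ \emph{$c$-balanced} if $\delta^0(T)\geq(1/2-c)|V|$. For a function $\phi$ on $V$, let $\phi(X)=\sum_{x\in X}\phi(x)$.

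A \emph{list} $L$ is a finite multiset of integers, each at least $3$, and $\|L\|$ is its sum. We say that $T$ \emph{contains} $L$ if it has disjoint cycles whose lengths are the entries of $L$. The notation $\alpha\ll\beta$ means that $\alpha>0$ is sufficiently small in terms of $\beta$. We use the following standard facts.

\begin{itemize}
\item[(F1)] Every tournament has a Hamiltonian path. A strong tournament of order $n$ has cycles of all lengths $3,\ldots,n$ (see \cite{Moon}). So a list that is contained in $T$ remains so when an entry is decreased.
\item[(F2)] Every non-empty $A\subseteq V$ has a vertex with at most $(|A|-1)/2$ out-neighbours in $A$. Hence at most $2D+1$ vertices have out-degree at most $D$. Also, the terminal strong component has at least $2\delta^+(T)+1$ vertices, so $T$ has a $q$-cycle whenever $3\leq q\leq2\delta^+(T)+1$. Finally, $T$ is strong if $\delta^0(T)>|V|/4$.
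\item[(F3)] Let $Q$ be a uniformly random subset of given size of an $n$-set. With high probability, $|A\cap Q|=|A||Q|/n\pm n^{2/3}$ for all $A$ in any given family of $O(n)$ subsets.
\end{itemize}

\begin{definition}
A pair $(B,U)$ of disjoint subsets of $V$ is \emph{$(d,\eta)$-extremal} if
\[
|B|\geq(1-\eta)d,\qquad |B|/2+|U|\leq(1+\eta)d,\qquad e(B,V\setminus(B\cup U))\leq\eta d^2.
\]
\end{definition}

\subsection{Proof overview of Theorem \ref{main}}

We first show that a counterexample has an extremal pair $(B,U)$. Short cycles are removed one at a time, and each is chosen so that the smallest out-degrees fall by at most about half of its length. If there is no extremal pair, some cycles cost noticeably less than this, and the saving pays for all error terms.

Given an extremal pair, $T[B]$ is nearly regular. K\"onig's theorem supplies enough vertices outside $B$ to bring the total to $2d+1$. We cover these first and then tile the rest of $B$.

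The last step can be blocked by divisibility, and here we use the key idea of Wang, Yan and Zhang \cite{WYZ}. In the cyclic three-part structure that obstructs triangle factors, cycles of length at least $4$ have index vectors that differ by moving one vertex between parts. Such a difference is a \emph{transferral} in the sense of Keevash and Mycroft \cite{KM}. We show that a single cycle of length at least $4$, or a single freely chosen vertex, already removes the obstruction.

\subsection{Tools for nearly regular tournaments}

A \emph{cyclic partition} of $T$ is a partition into non-empty sets $V_1,V_2,V_3$ with $V_1\to V_2\to V_3\to V_1$. The \emph{index vector} of a set $C$ is $(|C\cap V_1|,|C\cap V_2|,|C\cap V_3|)$. We need the following special cases of two published theorems.

\begin{theorem}[Li and Molla \cite{LM}]\label{LM}
There is $c>0$ such that for all large $n$ divisible by $3$, a $c$-balanced tournament of order $n$ has a triangle factor unless it has a cyclic partition whose part sizes are not all congruent modulo $3$. For such $n$, every regular tournament of order $n$ has a triangle factor.
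\end{theorem}

\begin{theorem}[Wang et al. {\cite[Theorem 1.4]{WYZ}}]\label{WYZ}
There is $c>0$ such that for all large $n$, every $c$-balanced tournament of order $n$ contains every list with sum $n$ whose entries are all at least $4$.
\end{theorem}

\begin{lemma}\label{transfer}
Let $1/n\ll\theta\ll1$ and let $T$ be a $\theta$-balanced tournament of order $n$. Suppose that $q=1$ or $4\leq q\leq\theta n$, and that $q\equiv n\pmod3$. Then there is a set $C$ of $q$ vertices, spanning a cycle if $q\geq4$, such that $T-C$ has a triangle factor.
\end{lemma}

\begin{proof}
Suppose that $|F|\leq\theta n$ and that $T-F$ has a cyclic partition $V_1,V_2,V_3$. By (F2), $|V_i|/2+|V_{i+1}|\geq(1/2-2\theta)n$ for each $i$, with indices modulo $3$. The three left-hand sides sum to at most $3n/2$. Hence $|V_i|=n/3+O(\theta n)$, and $d^+(v,V_i)=n/6+O(\theta n)$ for $v\in V_i$. An arc between two parts therefore lies in at least $n/3-O(\theta n)$ triangles of $T$, and an arc inside a part lies in at most $n/6+O(\theta n)$. So
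\begin{itemize}
\item[$(*)$] two vertices of $T-F$ are in different parts if and only if the arc between them lies in more than $n/4$ triangles of $T$.
\end{itemize}
This criterion does not depend on $F$.

Assume first that $T$ has a cyclic partition $V_1,V_2,V_3$. If $q\geq4$, concatenating paths in the three parts gives $q$-cycles with the index vectors
\[
(1,1,q-2),\qquad(2,1,q-3),\qquad(1,2,q-3).
\]
If $q=1$, we have the index vectors $(0,0,1)$, $(1,0,0)$ and $(0,1,0)$. In both cases the difference of the first two coordinates takes every value modulo $3$. So we may choose $C$ with $|V_1\setminus C|\equiv|V_2\setminus C|\pmod3$. As $3$ divides $n-q$, all three sizes $|V_i\setminus C|$ are congruent. By $(*)$, $T-C$ has no other cyclic partition, and Theorem \ref{LM} applies.

Now assume that $T$ has no cyclic partition. Choose disjoint $q$-cycles $C_1,C_2,C_3$, or three vertices if $q=1$. Suppose that each $T-C_j$ has a cyclic partition. Every part meets $V\setminus(C_1\cup C_2\cup C_3)$, and by $(*)$ we can rotate the labels so that the three partitions agree on this set. By $(*)$ again, any two of them agree wherever both are defined. Every arc avoids some $C_j$, so they combine to a cyclic partition of $T$, a contradiction. Hence some $T-C_j$ has no cyclic partition, and Theorem \ref{LM} applies.
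\end{proof}

\begin{lemma}\label{core}
Let $1/n\ll c\ll1$. Every $c$-balanced tournament $T$ of order $n$ contains every list with sum $n$ that has an entry at least $4$.
\end{lemma}

\begin{proof}
Let $c\ll\theta\ll1$, and let $N$ be the sum of the entries that are at least $4$. If $n-N\leq\theta n/2$, remove the triangles greedily using (F2), and apply Theorem \ref{WYZ}. If $N\leq\theta n/2$, remove all but one of the cycles of length at least $4$ greedily, and apply Lemma \ref{transfer}.

Otherwise (F3) gives a partition $V=A\cup A'$ with $|A'|=N-1$ such that $T[A]$ and all the tournaments $T[A'\cup\{v\}]$ are $2c$-balanced. By Lemma \ref{transfer} with $q=1$, there is $v\in A$ such that $T[A]-v$ has a triangle factor. Theorem \ref{WYZ} gives the other cycles in $T[A'\cup\{v\}]$.
\end{proof}

The \emph{link} of an arc $uw$ in a set $B$ is $B\cap N^+(w)\cap N^-(u)$. It consists of the vertices of $B$ that form a triangle with $uw$.

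\begin{lemma}\label{absorb}
Let $1/n\ll c\ll1$. Let $B$ be a set of $n$ vertices of a tournament $T$ such that $T[B]$ is $c$-balanced. Let $M$ be a set of at most $cn$ disjoint arcs of $T-B$, each with a link in $B$ of size at least $n/100$. Then $T[B\cup V(M)]$ contains every list $L$ with $\|L\|=n+2|M|$ that has an entry at least $4$.
\end{lemma}

\begin{proof}
Let $c\ll\theta\ll1$.

\smallskip
\noindent\textbf{Case 1.} Some entry $q$ is at least $\theta n$.

By (F3) and (F2), there is $Q\subseteq B$ of size $\lfloor\theta n/4\rfloor$ such that $T[Q]$ is strong, $Q$ meets every link, and every vertex of $B$ has an in-neighbour and an out-neighbour in $Q$. Replace the entry $q$ by $q-|Q|-2|M|\geq4$. By Lemma \ref{core}, $T[B\setminus Q]$ contains the new list. The cycle for the new entry, together with $Q$ and $V(M)$, induces a strong tournament of order $q$. This tournament has a Hamiltonian cycle.

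\smallskip
\noindent\textbf{Case 2.} All entries are less than $\theta n$.

Set aside one entry that is at least $4$. Go through the other entries $q$ in turn, and assign $\max\{1,\lfloor q/6\rfloor\}\geq q/11$ arcs of $M$ to each until $M$ is exhausted. The last entry used may receive fewer. The entries used sum to at most $11cn+\theta n\leq2\theta n$. We build their cycles greedily from the assigned arcs and unused vertices of $B$.

If $q$ has one arc $uw$, we close $uw$ to a cycle with a path on $q-2$ vertices of its link.

Suppose that $q$ has arcs $u_1w_1,\ldots,u_hw_h$ with $h\geq2$. Since $q\geq6h$, we can write $q=\sum_i(\ell_i+5)$ with all $\ell_i\geq1$. We join $w_i$ to $u_{i+1}$, with indices modulo $h$, as follows. Take a path $P$ on $\ell_i$ vertices in the link of $u_iw_i$, ending at $x$ say, and a vertex $y$ in the link of $u_{i+1}w_{i+1}$. Let $A$ and $A'$ be the sets of unused vertices of $B$ in $N^+(x)$ and $N^-(y)$ respectively. Both have size at least $(1/2-3\theta)n$. If there were no arc from $A$ to $A'$, then $|A\cap A'|\leq1$, and by (F2) some $a\in A$ would have
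\[
d^+(a,B)\leq|A|/2+n-|A\cup A'|\leq(1/4+5\theta)n,
\]
which is false. So there is such an arc $aa'$, and we use the path $w_iPaa'yu_{i+1}$.

The unused part of $B$ is $3\theta$-balanced, and the remaining list includes the entry set aside. Lemma \ref{core} completes the proof.
\end{proof}

\subsection{Tools for finding an extremal pair}

In this subsection $d$ need not be an integer. Theorem \ref{BBT} implies that for $1/D\ll\eps$,
\begin{equation}\label{tri}
\begin{gathered}
\text{every tournament with $\delta^+\geq D$ has disjoint triangles}\\
\text{covering between $(2-\eps)D$ and $2D$ vertices.}
\end{gathered}
\end{equation}
If $r$ is a probability distribution on $V$ and $A\subseteq V$, then
\begin{equation}\label{avg}
\sum_{y\in A}r(y)\,r(N^-(y)\cap A)\leq r(A)^2/2.
\end{equation}
So if $r(A)>0$, some $y\in A$ has $r(N^-(y)\cap A)\leq r(A)/2$.

\begin{lemma}\label{light}
Let $1/d\ll\eps\ll\eta\ll1$ and $3\leq q\leq d^{1/3}$. Let $T$ be a tournament with $\delta^+(T)\geq d$, let $r$ be a probability distribution on $V$, and put $\phi(x)=r(N^-(x))$. Suppose that $\phi(V)\leq(1+\eps)d$.\\
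$(i)$ $T$ has a $q$-cycle $C$ with $\phi(C)\leq(1/2+\eta)q$.\\
$(ii)$ If $T$ has no $q$-cycle $C$ with $\phi(C)\leq(1/2-\eps)q$, then $T$ has a $(d,\eta)$-extremal pair $(B,U)$. If $q\geq4$, we may take $U=\emptyset$.
\end{lemma}

\begin{proof}
For $q=3$, part (i) is immediate from (\ref{tri}). In the other cases let $\tau=1/2+\eta$ for (i) and $\tau=1/2-\eps$ for (ii). Call a cycle \emph{light} if the average of $\phi$ on it is at most $\tau$, and assume that there is no light $q$-cycle.

Choose $\eps\ll\alpha\ll\gamma\ll\eta$. Let $W=\{x:\phi(x)\leq\alpha\}$ and $X=V\setminus W$. Then $|X|\leq2d/\alpha$. Also $X\neq\emptyset$, because $T$ has a $q$-cycle.

\smallskip
\noindent\textbf{Case 1.} Every vertex of $X$ has at most $q-3$ out-neighbours in $W$.

An arc $yz$ lies in at most $q-3$ light triangles $xyz$ with $\phi(x)\leq\tau$. Indeed, a Hamiltonian path on $q-2$ such vertices $x$ would form a light $q$-cycle with $yz$. So $T[X]$ has at most $q|X|^2=O(d^{7/3}/\alpha^2)$ light triangles.

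Form $X'$ by keeping each vertex of $X$ independently with probability $p=d^{-4/5}$. The expected number of light triangles in $X'$ tends to $0$. Since $\delta^+(T[X])\geq d-q$, Chernoff's bound shows that we can choose $X'$ with no light triangle and with
\[
\delta^+(T[X'])\geq(1-\eps)pd,\qquad\phi(X')\leq(1+2\eps)pd,\qquad|X'|\geq(1-\eps)p|X|.
\]
By (\ref{tri}), there are disjoint triangles covering between $(2-3\eps)pd$ and $2pd$ vertices of $X'$. None of them is light, and $\phi>\alpha$ on $X'$. Therefore
\[
(1+2\eps)pd\geq\tau(2-3\eps)pd+\alpha\max\{0,|X'|-2pd\}.
\]
This is impossible for $\tau=1/2+\eta$. For $\tau=1/2-\eps$ it gives $|X'|\leq(2+6\eps/\alpha)pd$, so $|X|\leq(2+\eta)d$. Moreover $|X|\geq2(d-q)$ and $e(X,W)\leq q|X|$. Hence $(X,\emptyset)$ is $(d,\eta)$-extremal.

\smallskip
\noindent\textbf{Case 2.} Some $u\in X$ has $q-2$ out-neighbours in $W$.

Suppose that $x\to w$ and $\phi(x)>\phi(w)$. The set $A=N^+(w)\cap N^-(x)$ equals $N^-(x)\setminus N^-(w)$, so $r(A)\geq\phi(x)-\phi(w)>0$. By (\ref{avg}), some $y\in A$ has $\phi(y)\leq1-r(A)/2$. Thus
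\begin{equation}\label{ear}
w\to y\to x\qquad\text{and}\qquad\phi(x)+\phi(y)\leq1+\tfrac12\bigl(\phi(x)+\phi(w)\bigr).
\end{equation}

Let $w_1\cdots w_{q-2}$ be a path in $N^+(u)\cap W$, and apply (\ref{ear}) to the arc $uw_{q-2}$. We obtain a $q$-cycle $uw_1\cdots w_{q-2}y$ of weight at most $3/2+q\alpha$. For $q\geq4$ this cycle is light. So $q=3$, we are proving (ii), and every triangle has weight greater than $3/2-3\eps$. Now (\ref{ear}) gives
\begin{equation}\label{jump}
\phi(x)>1-3\phi(w)-6\eps\qquad\text{whenever $x\to w$ and $\phi(x)>\phi(w)$.}
\end{equation}
In particular $\phi(u)\geq1-4\alpha$, so $A=N^+(w_1)\cap N^-(u)$ has $r(A)\geq1-5\alpha$. Every $y\in A$ forms a triangle with $uw_1$, so $\phi(y)\geq1/2-2\alpha$. Let $R=\{y\in A:\phi(y)\leq1/2+\gamma\}$. By (\ref{avg}) applied to $V$,
\[
1/2\geq\sum_y r(y)\phi(y)\geq(1-5\alpha)(1/2-2\alpha)+\gamma\,r(A\setminus R).
\]
Hence $r(R)\geq1-5\alpha-5\alpha/\gamma\geq1-\gamma$.

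We claim that no vertex $z$ has $\gamma<\phi(z)\leq1/2-3\gamma$. Otherwise $R'=R\cap N^-(z)$ has $0<r(R')\leq1/2$, so some $y\in R'$ has $r(N^-(y)\cap R')\leq1/4$. On the other hand, $r(N^-(y)\cap R)\geq\phi(y)-\gamma>1/4$. So $y$ has an in-neighbour $y'\in R\setminus R'$. As $y\to z$, we have $y'\neq z$, and hence $z\to y'$. The triangle $zy'y$ has weight at most $3/2-\gamma$, a contradiction.

Let $W'=\{x:\phi(x)\leq\gamma\}$, which contains $w_1$. Let $U$ be the set of vertices outside $W'$ that have an out-neighbour in $W'$, and let $B=V\setminus(W'\cup U)$. Then $e(B,W')=0$. We have $\phi\geq1-4\gamma$ on $U$ by (\ref{jump}), and $\phi\geq1/2-3\gamma$ on $B$ by the claim. Thus $(1-6\gamma)(|B|/2+|U|)\leq(1+\eps)d$.

It remains to bound $|B|$ from below. No triangle has two vertices in $W'$, since it would be light. So $T[W']$ is transitive; let $a$ be its sink. If $a\to u'$ for some $u'\in U$, then $a$, $u'$ and an out-neighbour of $u'$ in $W'$ form a triangle, which is impossible. Hence $N^+(a)\subseteq B$ and $|B|\geq d$. So $(B,U)$ is $(d,\eta)$-extremal.
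\end{proof}

We choose the distribution $r$ by the familiar method of exponential weights. Given $d$, let $\lambda=d^{-1/2}$, and for a tournament $T$ put
\[
\Psi(T)=\sum_ve^{-\lambda d^+(v)},\qquad m(T)=-\frac{\log\Psi(T)}{\lambda},\qquad r_T(v)=\frac{e^{-\lambda d^+(v)}}{\Psi(T)}.
\]
Let $\phi_T(x)=r_T(N^-(x))$. Note that $m(T)\leq\delta^+(T)$, and that $\phi_T(C)=\sum_vr_T(v)d^+(v,C)$ for every $C\subseteq V$.

\begin{lemma}\label{potential}
Let $1/d\ll\eps\ll1$, and let $T$ be a tournament with $\delta=\delta^+(T)\geq\eps d$. Then $m(T)\geq(1-\eps)\delta$ and $\phi_T(V)\leq(1+\eps)\delta$. Moreover, if $|C|\leq d^{1/4}$, then $m(T-C)\geq m(T)-(1+\eps)\phi_T(C)$.
\end{lemma}

\begin{proof}
If $D>(1+\eps/2)\delta$, then $\lambda(D-\delta)\geq\eps^{3/2}\sqrt D/4$. So by (F2), the sum of $d^+(v)e^{-\lambda(d^+(v)-\delta)}$ over all $v$ with $d^+(v)>(1+\eps/2)\delta$ is at most
\[
\sum_{D\geq\eps d}(2D+1)D\,e^{-\eps^{3/2}\sqrt D/4}\leq1.
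\]
There are at most $3\delta$ other vertices. Hence $e^{-\lambda\delta}\leq\Psi(T)\leq(3\delta+1)e^{-\lambda\delta}$ and $\phi_T(V)\leq(1+\eps/2)\delta+1$. This gives the first two bounds. Finally, $\lambda|C|\leq d^{-1/4}$, so
\[
\frac{\Psi(T-C)}{\Psi(T)}\leq\sum_vr_T(v)e^{\lambda d^+(v,C)}\leq1+(1+\eps)\lambda\phi_T(C).
\]
Taking logarithms gives the third bound.
\end{proof}

Call an entry of a list \emph{short} if it is at most $d^{1/4}$, and \emph{long} otherwise. Long entries are handled by splitting the tournament at random, as in \cite{ABB,YBWW}.

\begin{lemma}\label{split}
Let $1/d\ll\xi$, $s\leq d$ and $\delta^+(T)\geq d$. Put each vertex independently into at most one of $V_0,\ldots,V_s$, choosing $V_i$ with probability $p_i\geq d^{-4/5}$. With probability at least $3/4$, we have $d^+(v,V_i)\geq(1-\xi)p_id^+(v)$ for all $v\in V$ and all $i$.
\end{lemma}

\begin{proof}
By (F2) and Chernoff's bound, the probability of failure is at most $(d+1)\sum_{D\geq d}(2D+1)\exp(-\xi^2D^{1/5}/2)\leq1/4$.
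\end{proof}

\begin{lemma}\label{approx}
Let $1/d\ll\xi\ll1$. Every tournament $T$ with $\delta^+(T)\geq d$ contains every list $L$ with $\|L\|\leq(2-\xi)d$.
\end{lemma}

\begin{proof}
Choose $1/d\ll\eps\ll\eta\ll\xi$. Let $n_1,\ldots,n_s$ be the long entries, and let $N$ be the sum of the short ones. Put $p_0=N/(2d)+\xi/4$, and $p_i=(1+2\eta)n_i/(2d)$ for $i\geq1$. These numbers sum to at most $1$, so we may apply Lemma \ref{split} with $\eta$ in place of $\xi$. For $i\geq1$ we get $\delta^+(T[V_i])\geq n_i/2$, so $T[V_i]$ has an $n_i$-cycle. Also $\delta^+(T[V_0])\geq N/2+\xi d/5$, so $m(T[V_0])\geq N/2+\xi d/6$ by Lemma \ref{potential}.

We remove the short cycles from $T[V_0]$ one at a time. For an entry $q$, we take a $q$-cycle $C$ of the current tournament $T'$ with $\phi_{T'}(C)\leq(1/2+\eta)q$. By Lemma \ref{potential} and induction, at every step
\[
\delta^+(T')\geq m(T')\geq N/2+\xi d/6-(1+\eps)(1/2+\eta)N\geq\xi d/7.
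\]
So $C$ exists by Lemma \ref{potential} and Lemma \ref{light}(i), applied with $\delta^+(T')$ in place of $d$.
\end{proof}

\begin{lemma}\label{stability}
Let $1/d\ll\eta\ll1$. Suppose that $\delta^+(T)\geq d$ and that $T$ does not contain a list $L$ with $\|L\|=2d+1$. Then $T$ has a $(d,\eta)$-extremal pair $(B,U)$ such that $U=\emptyset$ or at least $0.6d$ entries of $L$ equal $3$.
\end{lemma}

\begin{proof}
Choose $1/d\ll\eps\ll\xi\ll\eta$. Let $n_1,\ldots,n_s$ be the long entries, and let $N$ be their sum.

\smallskip
\noindent\textbf{Case 1.} $N\geq d/100$.

Let $B=\{v:d^+(v)\leq(1+\sqrt\xi)d\}$. By (F2), $|B|\leq2(1+\sqrt\xi)d+1$. Put $p_i=(1-\xi)n_i/(2d)$ for $i\geq1$, and $p_0=1-\sum_{i\geq1}p_i$. By Lemma \ref{split} and Chernoff's bound, there is a partition $V_0,\ldots,V_s$ of $V$ such that for all $v$ and $i$,
\[
d^+(v,V_i)\geq(1-\xi^2)p_id^+(v)\qquad\text{and}\qquad|B\cap V_i|\leq p_i(|B|+\xi d).
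\]
Then $\delta^+(T[V_0])\geq(2d+1-N)/2+\xi d/400$, so $T[V_0]$ contains the list of short entries by Lemma \ref{approx}. Hence for some $i\geq1$, $T[V_i]$ has no $n_i$-cycle.

The terminal strong component $K$ of $T[V_i]$ satisfies $2(1-\xi^2)p_id\leq|K|<n_i$. The average of $d^+(v,V_i)$ over $v\in K$ is less than $n_i/2$. So the average of $d^+(v)$ over $K$ is at most $(1+2\xi)d$. All out-degrees are at least $d$, and so $|K\setminus B|\leq2\sqrt\xi|K|$. Comparing this with the bound on $|B\cap V_i|$ gives $|B|\geq(2-5\sqrt\xi)d$. Therefore
\[
e(B,V\setminus B)\leq|B|\Bigl((1+\sqrt\xi)d-\frac{|B|-1}{2}\Bigr)\leq12\sqrt\xi\,d^2,
\]
and $(B,\emptyset)$ is $(d,\eta)$-extremal.

\smallskip
\noindent\textbf{Case 2.} $N<d/100$.

If the short entries other than $3$ sum to at least $d/100$, let $L'$ consist of these entries. Otherwise let $L'$ consist of the entries equal to $3$; there are then at least $0.6d$ of them.

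Starting from $T$, repeatedly take an unused entry $q$ of $L'$ and remove a $q$-cycle $C$ with $\phi_{T'}(C)\leq(1/2-\eps)q$ from the current tournament $T'$. Stop when no such cycle exists, or when the number $N'$ of removed vertices is at least $\xi d$.

Suppose that $N'\geq\xi d$ at the end. Lemma \ref{potential}, with $\eps^2$ in place of $\eps$, gives
\[
\delta^+(T')\geq m(T')\geq(1-\eps^2)d-(1+\eps^2)(1/2-\eps)N'\geq\frac{2d+1-N'}{2}+\frac{\eps\xi d}{2}.
\]
By Lemma \ref{approx}, $T'$ contains the rest of $L$, a contradiction.

So $N'<\xi d$, and $\delta=\delta^+(T')\geq(1-\xi)d$. Also $\delta\leq(1+\xi)d$, since otherwise $T'$ contains $L$ by Lemma \ref{approx}. By Lemmas \ref{potential} and \ref{light}(ii), $T'$ has a $(\delta,\xi)$-extremal pair $(B,U)$, with $U=\emptyset$ unless $L'$ consists of entries equal to $3$. At most $\xi d|B|$ arcs go from $B$ to the removed vertices. So this pair is $(d,\eta)$-extremal in $T$.
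\end{proof}

\section{The proof of Theorem \ref{main}}

Suppose that the theorem is false. Then there is a sequence of counterexamples $(T,d,L)$ with $d\to\infty$. All asymptotic notation refers to this sequence and is uniform over vertices. By (F1), we may increase an entry so that $\|L\|=2d+1$. Lemma \ref{stability} gives a $(d,o(1))$-extremal pair $(B,U)$ such that
\begin{equation}\label{many}
U=\emptyset\quad\text{or at least $0.6d$ entries of $L$ equal $3$.}
\end{equation}

\subsection{Properties of the pair $(B,U)$}

\begin{claim}\label{clean}
After deleting $o(d)$ vertices from $B$ and $U$, there is a partition $V=B\cup U\cup W_0\cup Z$ with the following properties, where $b=|B|$.\\
$(i)$ $b\geq d-o(d)$ and $b/2+|U|=d+o(d)$. In particular, $|U|\leq d/2+o(d)$.\\
$(ii)$ $\delta^0(T[B])=b/2-o(d)$ and $|Z|=o(d)$.\\
$(iii)$ $d^+(u,B)=o(d)$ for $u\in U$, and $d^-(w,B)=o(d)$ for $w\in W_0$.
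\end{claim}

\begin{proof}
Summing the out-degrees over $B$ gives
\[
d|B|\leq|B|(|B|/2+|U|)-e(U,B)+o(d^2).
\]
With the definition of an extremal pair, this yields (i) and $e(U,B)=o(d^2)$.

All but $o(d)$ vertices $v\in B$ have $o(d)$ out-neighbours outside $B\cup U$. These vertices satisfy $d^+(v,B)\geq d-|U|-o(d)=|B|/2-o(d)$. The average of $d^+(v,B)$ over $B$ is less than $|B|/2$, so all but $o(d)$ vertices of $B$ have $d^+(v,B)=|B|/2+o(d)$. Likewise, all but $o(d)$ vertices of $U$ have $o(d)$ out-neighbours in $B$, and all but $o(d)$ vertices outside $B\cup U$ have $o(d)$ in-neighbours in $B$. Move all the exceptions to $Z$.
\end{proof}

For $z\in V$ let $\rho(z)=d^-(z,B)/b$, and define
\[
W=\{z:\rho(z)\leq1/10\},\qquad S=V\setminus W,\qquad S_1=\{z:\rho(z)\geq9/10\}.
\]
By Claim \ref{clean}, $W_0\subseteq W$, $B\cup U\subseteq S\subseteq B\cup U\cup Z$ and $U\subseteq S_1\subseteq U\cup Z$.

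\begin{claim}\label{hall}
Every non-empty $A\subseteq S_1$ has a vertex $a$ with $d^+(a,W)\geq|A|+d/10$.
\end{claim}

\begin{proof}
Take $a\in A$ with at least $(|A|-1)/2$ in-neighbours in $A$. Then $d^+(a,S)\leq b/10+|U|+|Z|-|A|/2$. Since $d-|U|=b/2+o(d)$, we get
\[
d^+(a,W)\geq2b/5+|A|/2-o(d).
\]
The claim follows from $b\geq d-o(d)$ and $|A|\leq d/2+o(d)$.
\end{proof}

\begin{claim}\label{konig}
There is a matching $M$ of arcs from $S$ to $W$ that covers $S_1$, has size at most $|U|+o(d)$, and satisfies one of the following.\\
$(a)$ $|S|+|M|\geq2d+2$.\\
$(b)$ $|S|+|M|=2d+1$, the set $B^*=S\setminus V(M)$ induces a regular tournament, and $w\to B^*\to u$ for every $uw\in M$.
\end{claim}

\begin{proof}
Consider the bipartite graph formed by the arcs from $S$ to $W$. By Claim \ref{hall} and Hall's theorem, it has a matching of size $|S_1|$ that covers $S_1$. Note that $|S|+|S_1|\geq b+2|U|=2d-o(d)$. Enlarge the matching along augmenting paths until (a) holds or the matching is maximum. This takes $o(d)$ steps. So the resulting matching $M$ covers $S_1$, and $|M|\leq|U|+o(d)$.

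Assume that (a) fails. By K\"onig's theorem, the bipartite graph has a vertex cover $U_1\cup W_1$ of size $|M|$, where $U_1\subseteq S$ and $W_1\subseteq W$. If $A=U\setminus U_1$ were non-empty, Claim \ref{hall} would give $|W_1|\geq|A|+d/10$. Then $|M|\geq|U|+d/10$, which is false. Hence $U\subseteq U_1$.

Put $B^*=S\setminus U_1$. Then $B^*\subseteq B\cup Z$ and $|B^*|\geq|S|-|M|\geq b-o(d)$. So every vertex of $W$ has at most $b/10+|Z|\leq|B^*|/5$ in-neighbours in $B^*$. All arcs from $B^*$ to $W$ end in $W_1$. Averaging the out-degrees over $B^*$ therefore gives
\[
d\leq\frac{|B^*|-1}{2}+|U_1|+\frac{|W_1|}{5}.
\]
It follows that
\[
2d+1\leq|S|+|U_1|+\tfrac25|W_1|\leq|S|+|M|\leq2d+1.
\]
So equality holds throughout. This forces $W_1=\emptyset$ and $B^*\to U_1$, and every vertex of $B^*$ has out-degree exactly $d$. Thus $V(M)\cap S=U_1$, $W\to B^*$, and $T[B^*]$ is regular.
\end{proof}

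\subsection{Completion of Theorem \ref{main}}

Fix $M$ as in Claim \ref{konig}. In each of the following two cases we show that $T$ contains $L$.

\smallskip
\noindent\textbf{Case 1.} Claim \ref{konig}(b) holds and every entry of $L$ is $3$.

If $M=\emptyset$, then $T[B^*]$ is a regular tournament of order $2d+1$, and Theorem \ref{LM} applies. Otherwise choose a random set $Y\subseteq B^*$ of size $|M|-1$. We have $|B^*\setminus Y|\geq d/2-o(d)$, so by (F3) we may assume that $T[B^*\setminus Y]$ is $o(1)$-balanced. Since $3$ divides $|B^*|+2|M|$, we have $|B^*\setminus Y|\equiv1\pmod3$. By Lemma \ref{transfer}, there is $v\in B^*\setminus Y$ such that $T[B^*\setminus Y]-v$ has a triangle factor. The vertices of $Y\cup\{v\}$ complete the arcs of $M$ to disjoint triangles. All these triangles together cover $2d+1$ vertices, as required.

\smallskip
\noindent\textbf{Case 2.} Claim \ref{konig}(a) holds, or some entry of $L$ is at least $4$.

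Increase one entry if necessary, so that $\|L\|=|S|+|M|=|S\cup V(M)|$. Now $L$ has an entry that is at least $4$. By (F1), it suffices to find this new list.

Let $M_1$ be the set of arcs of $M$ from $U$ to $W_0$. Their links in $B$ have size $b-o(d)$. Since $M$ covers $U$, we have $|M\setminus M_1|=o(d)$. Let $M'$ be the set of arcs $uw\in M\setminus M_1$ with $\rho(u)\geq9/10$ or $\rho(w)\leq1/20$. Each of them has a link in $B$ of size at least $(\rho(u)-\rho(w))b\geq b/20$.

Let $Y$ be the set of vertices of $S\cup V(M)$ that lie outside $B\cup V(M_1)\cup V(M')$. Every $z\in Y$ has $1/20\leq\rho(z)\leq9/10$, so $Y\subseteq Z$. Fix $z\in Y$ and let $B^{\pm}=N^{\pm}(z)\cap B$. Both sets have size at least $b/20$, and Claim \ref{clean}(ii) gives
\[
e(B^+,B^-)\geq|B^+|\bigl(b/2-o(d)\bigr)-|B^+|^2/2=|B^+||B^-|/2-o(d^2).
\]
Hence at least $|B^+|/4-o(d)$ vertices $y\in B^+$ have at least $|B^-|/4$ out-neighbours in $B^-$. For each such $y$, the arc $zy$ has a link in $B$ of size at least $b/80$. As $|Y|+|M'|=o(d)$, we can greedily extend $M'$ to a matching $M_2$ by adding one such arc for each $z\in Y$.

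Put $B'=B\setminus V(M_2)$. Then $|M_2|=o(d)$, and $S\cup V(M)$ is the disjoint union of $B'$, $V(M_1)$ and $V(M_2)$.

Choose an integer $h=o(d)$ such that the link of each arc of $M_1$ misses at most $h$ vertices of $B$. Let $Q$ be a random subset of $B'$ of size $|M_1|+h$. Each arc of $M_1$ has at least $|M_1|$ link vertices in $Q$. So we can greedily complete the arcs of $M_1$ to disjoint triangles using vertices of $Q$. Since $|M_1|\leq|U|\leq d/2+o(d)$, statement (\ref{many}) shows that $L$ has at least $|M_1|$ entries equal to $3$. We use the triangles for these entries.

Let $B''$ be the set of unused vertices of $B'$. It differs from the random set $B'\setminus Q$ in $h$ vertices, and $|B''|\geq d/2-o(d)$. By (F3), we may assume that $T[B'']$ is $o(1)$-balanced and that every arc of $M_2$ has a link in $B''$ of size at least $|B''|/100$. The remaining entries of $L$ sum to $|B''|+2|M_2|$, and one of them is at least $4$. Lemma \ref{absorb} provides the remaining cycles.

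\smallskip
In both cases $T$ contains $L$. This contradiction proves Theorem \ref{main}. \hfill$\Box$

\end{document}
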